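\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}

\title[Quasi-projective weighted right-angled Artin groups]
{A short proof of the classification of quasi-projective weighted
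right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Xu proved that a weighted right-angled Artin group is
quasi-projective if and only if it is a finite product of finitely
generated free groups and groups $\langle a,b\mid [a,b]^m=1\rangle$.
We give a short proof which uses no cohomology jump loci. Each vertex of
the defining graph determines a logarithmic one-form, and grouping the
vertices whose forms are proportional gives the product decomposition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Serre's problem}
Throughout, a \emph{variety} is a connected smooth complex
quasi-projective variety. Serre asked which groups are
\emph{quasi-projective}, that is, isomorphic to the fundamental group of a
variety. No general answer is known, but there are strong obstructions.
Morgan obtained the first ones from mixed Hodge theory \cite{Mor}. Others
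come from the structure of characteristic varieties, described by Arapura
\cite{Ara} and by Artal Bartolo, Cogolludo-Agust\'in and Matei \cite{ACM}.
Building on Arapura's work, Dimca, Papadima and Suciu showed that the
quasi-projective right-angled Artin groups are the finite products of
finitely generated free groups \cite[Theorem~11.7]{DPS}.

\subsection{Weighted right-angled Artin groups}
The following larger class is due to Liu and Liu \cite{LL}, who determined
its K\"ahler members.

\begin{definition}
A \emph{weighted graph} $\Gamma_\ell=(V,E,\ell)$ is a finite simple graph
$(V,E)$ together with a function $\ell\colon E\to\Z_{>0}$. It defines the
\emph{weighted right-angled Artin group}
\[
G_{\Gamma_\ell}=\bigl\langle V \bigm| [u,v]^{\ell(\{u,v\})}=1
\text{ for }\{u,v\}\in E\bigr\rangle .
\]
\end{definition}

\begin{example}\label{ex:join}
The discrete graph $D_r$, with $r$ vertices and no edges, gives the free
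group $\F_r$. The graph $S_m$, a single edge of weight $m$, gives
\[
Q_m=\langle a,b\mid [a,b]^m=1\rangle .
\]
The \emph{join} of several weighted graphs is obtained from their disjoint
union by connecting any two vertices from different graphs by an edge of
weight one. Its group is the direct product of their groups.
\end{example}

\subsection{Main results}
The purpose of this paper is to give a simpler proof of the following
theorem of Liu and Xu.

\begin{theorem}[{\cite[Theorem~1.5]{LX}}]\label{thm:main}
For a weighted graph $\Gamma_\ell$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the group $G_{\Gamma_\ell}$ is quasi-projective;
\item the group $G_{\Gamma_\ell}$ is a finite direct product in which each
factor is some $\F_r$ or some $Q_m$, with $r,m\geq1$;
\item the graph $\Gamma_\ell$ is a finite join in which each factor is
some $D_r$ or some $S_m$, with $r,m\geq1$.
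\end{enumerate}
\end{theorem}

The proof also recovers their description of the arrangement groups in
this class, see Corollary~\ref{cor:arr}. With standard substitutions it
applies to quasi-K\"ahler manifolds, which answers
\cite[Question~1.8]{LL}; see Remark~\ref{rem:kahler}.

\subsection{Outline of the proof and comparison with earlier work}
The main implication is (i)$\Rightarrow$(iii). Let
$G_{\Gamma_\ell}=\pi_1(X)$. The cohomology class dual to a vertex $v$ is
represented by the real part of a canonical logarithmic one-form
$\omega_v$ on $X$. The condition $\omega_u\wedge\omega_v=0$ is an
equivalence relation on $V$, whose classes we call \emph{blocks}. There
are two steps.
\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item Vertices in different blocks are joined by an edge of weight one.
This follows from a dimension count in the cohomology of a closed surface
of genus at least two.
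\item A block that contains an edge has exactly two vertices. This follows
from the Castelnuovo--de Franchis lemma.
\end{enumerate}
So $\Gamma_\ell$ is the join of its blocks, and each block is some $D_r$
or $S_m$.

The proof in \cite{LX}, the only earlier one known to us, has three
separate parts. Complex jump loci determine the underlying graph. Jump
loci in positive characteristic and the Hochschild--Serre sequence
restrict the position of the edges of weight greater than one. Translated
components of the characteristic variety of a double cover then show that
these edges are disjoint. All three parts depend on the structure theory
of \cite{Ara,ACM}. Our Step~1 treats missing edges and edges of weight
greater than one together, and transitivity of proportionality takes care
of their relative position. None of the tools just listed is needed, and
neither is the unweighted case. We use Deligne's mixed Hodge theory and
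the algebraicity of finite covers, both also used in \cite{LX}, together
with classical facts about curves and surface groups.

Several ideas are borrowed. The passage from vanishing cup products to
proportional one-forms, and from there to a map onto a curve, is the
method of Catanese's isotropic subspace theorem \cite{Cat91}. It was
extended to open varieties by Bauer \cite{Bau}, Arapura \cite{Ara} and
Catanese \cite{Cat00}; see also \cite{Cat03,Dim}.
Lemmas~\ref{lem:forms} and~\ref{lem:CdF} are versions of these known
arguments, and we prove them in full. Transitivity of proportionality is
an elementary counterpart of the position obstruction
\cite[Theorem~C(2)]{DPS}. A finite cover pulled back from $Q_m$ already
appears, in degree two, in \cite[Section~3.3]{LX}. The contribution here
is the partition into blocks and the proof that it is the required join
decomposition.

\subsection{Organization}
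Section~\ref{sec:pre} collects what we need about logarithmic forms, maps
to curves and surface groups. Section~\ref{sec:proof} carries out the two
steps and then deduces Theorem~\ref{thm:main} and its consequences.

\section{Preliminaries}\label{sec:pre}

\subsection{Logarithmic one-forms}
Let $X$ be a variety. Write $X=\overline X\setminus\Delta$, with
$\overline X$ smooth projective and $\Delta$ a simple normal crossing
divisor. A \emph{logarithmic $k$-form} on $X$ is an element of
$H^0(\overline X,\Omega^k_{\overline X}(\log\Delta))$. These are regular
algebraic forms on $X$, and the notion does not depend on $\overline X$.
It is preserved by wedge products and by pullback along morphisms.

We recall the basic properties of the Deligne splitting of the mixed Hodge
structure $(W,F)$ on the cohomology of $X$.

\begin{theorem}[{\cite[1.2.11 and \S3.2]{Del}, \cite[Chapters~3--5]{PS}}]
\label{thm:Deligne}
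There are decompositions $H^k(X,\C)=\bigoplus_{p,q}I_k^{p,q}$ with the
following properties.
\begin{enumerate}[label=(\arabic*)]
\item They are preserved by pullback along morphisms, and the cup product
adds bidegrees.
\item $H^1(X,\C)=I_1^{1,0}\oplus I_1^{0,1}\oplus I_1^{1,1}$, where
$I_1^{1,0}=F^1\cap W_1$, $I_1^{0,1}=\overline{F^1}\cap W_1$ and
$I_1^{1,1}=F^1\cap\overline{F^1}$.
\item Logarithmic forms are closed, and $\omega\mapsto[\omega]$ is an
isomorphism from the space of logarithmic $k$-forms onto
$F^kH^k(X,\C)=\bigoplus_q I_k^{k,q}$.
\end{enumerate}
\end{theorem}

For a real class
$\alpha=\alpha^{1,0}+\alpha^{0,1}+\alpha^{1,1}\in H^1(X,\R)$, let
$\omega(\alpha)$ be the unique logarithmic one-form with
\[
[\omega(\alpha)]=2\alpha^{1,0}+\alpha^{1,1}.
\]

\begin{lemma}\label{lem:forms}
Let $\alpha,\beta\in H^1(X,\R)$.
\begin{enumerate}[label=(\arabic*)]
\item $[\re\omega(\alpha)]=\alpha$. In particular, $\omega(\alpha)\neq0$
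if $\alpha\neq0$.
\item $\omega(\pi^*\alpha)=\pi^*\omega(\alpha)$ for every morphism of
varieties $\pi\colon Y\to X$.
\item If $\alpha\cup\beta=0$, then $\omega(\alpha)\wedge\omega(\beta)=0$
as a form.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\alpha$ is real, Theorem~\ref{thm:Deligne}(2) gives
$\overline{\alpha^{1,0}}=\alpha^{0,1}$ and
$\overline{\alpha^{1,1}}=\alpha^{1,1}$. This proves (1), and (2) follows
from functoriality. For (3), comparison of bidegrees gives
\begin{align*}
[\omega(\alpha)\wedge\omega(\beta)]
&=4\alpha^{1,0}\beta^{1,0}
+2(\alpha^{1,0}\beta^{1,1}+\alpha^{1,1}\beta^{1,0})
+\alpha^{1,1}\beta^{1,1}\\
&=4(\alpha\cup\beta)^{2,0}+2(\alpha\cup\beta)^{2,1}
+(\alpha\cup\beta)^{2,2}=0.
\end{align*}
By Theorem~\ref{thm:Deligne}(3), a logarithmic form with zero class is
zero.
\end{proof}

\subsection{Maps to curves}
Call two nonzero rational one-forms on $X$ \emph{proportional} if their
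wedge product is zero. This means that they span the same line over the
function field $\C(X)$, so proportionality is an equivalence relation.

The following weak form of the Castelnuovo--de Franchis lemma is enough
for us.

\begin{lemma}\label{lem:CdF}
Let $\omega_1,\dots,\omega_n$ be nonzero, closed, pairwise proportional
regular one-forms on a variety $X$, whose span over $\C$ has dimension at
least two. Then there are a Zariski open set $X^\circ\subseteq X$ whose
inclusion induces an isomorphism on $\pi_1$, a morphism
$f\colon X^\circ\to C$ to a connected smooth curve, and holomorphic
one-forms $\eta_i$ on $C$, such that $\omega_i=f^*\eta_i$ on $X^\circ$.
\end{lemma}

\begin{proof}
After renumbering, $\omega_2=h\omega_1$ with $h\in\C(X)$ nonconstant. From
$0=d\omega_2=dh\wedge\omega_1$ we get $\omega_i=g_i\,dh$ for all $i$, with
$g_i\in\C(X)$. From $0=d\omega_i=dg_i\wedge dh$ and the Jacobian
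criterion, each $g_i$ is algebraic over $\C(h)$. So
$\C(h,g_1,\dots,g_n)$ is the function field of a smooth projective curve
$\overline C$. Its inclusion in $\C(X)$ defines a dominant rational map
$f\colon X\dashrightarrow\overline C$, and $\omega_i=f^*\eta_i$ for the
rational forms $\eta_i=g_i\,dh$ on $\overline C$.

Let $X^\circ$ be the domain of $f$. Since $X$ is smooth and $\overline C$
is projective, $X\setminus X^\circ$ has complex codimension at least two,
so $\pi_1(X^\circ)=\pi_1(X)$. Put $C=f(X^\circ)$, an open subset of
$\overline C$.

It remains to see that $\eta_i$ has no pole on $C$. Given $x\in X^\circ$,
choose a holomorphic disc centred at $x$ on which $f$ is nonconstant, say
with ramification index $e\geq1$ at $x$. If $\eta_i$ has order $k$ at
$f(x)$, then the restriction of $\omega_i$ to the disc has order
$e(k+1)-1$ at $x$. This order is nonnegative, so $k\geq0$.
\end{proof}

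\subsection{Surface groups}
We use two classical facts. Let $\HH$ be the upper half-plane.

\begin{proposition}\label{prop:surface}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Let $C$ be a connected Riemann surface which is not compact of genus
one. Then $\pi_1(C)$ is torsion-free, and any two commuting elements of it
generate a cyclic group.
\item For $m\geq2$, the group $Q_m$ embeds in $\mathrm{PSL}_2(\R)$ as a
discrete cocompact subgroup. It has a normal subgroup $N$ of finite index
acting freely on $\HH$. Thus $N=\pi_1(\Sigma)$, where $\Sigma=\HH/N$ is a
compact Riemann surface of genus at least two.
\end{enumerate}
\end{proposition}

In (1) the group is free or a torsion-free Fuchsian group, and abelian
subgroups of such groups are cyclic \cite[\S2.3]{Kat}. The embedding in
(2) comes from Poincar\'e's theorem \cite[\S4.3]{Kat}, by pairing the
opposite sides of a regular hyperbolic quadrilateral with angle sum
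$2\pi/m$. Selberg's lemma \cite{Sel} supplies a torsion-free normal
subgroup $N$ of finite index.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In Steps~1 and~2 we assume that $G=G_{\Gamma_\ell}=\pi_1(X)$ for a variety
$X$. For $v\in V$, let $v^*\in\Hom(G,\R)=H^1(X,\R)$ take the value $1$ on
$v$ and $0$ on the other vertices. Put
\[
\omega_v=\omega(v^*).
\]
By Lemma~\ref{lem:forms}(1), the forms $\omega_v$ are linearly independent
over $\R$. In particular they are nonzero, so their proportionality is an
equivalence relation on $V$. Its classes are the \emph{blocks}.

\subsection{Step 1}
We first determine the edges between blocks.

\begin{lemma}\label{lem:between}
Any two vertices in different blocks are joined by an edge of weight one.
\end{lemma}

\begin{proof}
Let $u\neq v$ be vertices not joined by an edge of weight one. We show
that $\omega_u\wedge\omega_v=0$. Put $m=\ell(\{u,v\})$ if $u$ and $v$ are
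adjacent, and $m=2$ otherwise. In both cases $m\geq2$, and there is an
epimorphism $q\colon G\to Q_m$ sending $u$ to $a$, $v$ to $b$, and all
other vertices to $1$. Both $u^*$ and $v^*$ factor through $q$.

Take $N=\pi_1(\Sigma)\subseteq Q_m$ as in
Proposition~\ref{prop:surface}(2), and let $\pi\colon Y\to X$ be the
finite cover with $\pi_1(Y)=q^{-1}(N)$. By the Riemann existence theorem
\cite[Expos\'e~XII, Th\'eor\`eme~5.1]{SGA}, $Y$ is a variety and $\pi$ is
a morphism. Since $\Sigma$ is aspherical, the epimorphism
$q\colon\pi_1(Y)\to N$ is induced by a continuous map
$g\colon Y\to\Sigma$. Hence $g^*$ is injective on $H^1(\Sigma,\R)$, and
\[
\pi^*u^*=g^*\alpha,\qquad \pi^*v^*=g^*\beta
\qquad\text{for some }\alpha,\beta\in H^1(\Sigma,\R).
\]

Now $\dim H^1(\Sigma,\R)\geq4$ and $\dim H^2(\Sigma,\R)=1$. So the two
linear equations
\[
\alpha\cup\gamma=0,\qquad\beta\cup\gamma=0
\]
have a common nonzero solution $\gamma\in H^1(\Sigma,\R)$. Pull them back
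by $g$ and apply Lemma~\ref{lem:forms} on $Y$. We find that $\pi^*\omega_u$
and $\pi^*\omega_v$ are both proportional to the nonzero form
$\omega(g^*\gamma)$. Therefore $\pi^*(\omega_u\wedge\omega_v)=0$. As $\pi$
is a covering, $\omega_u\wedge\omega_v=0$.
\end{proof}

\subsection{Step 2}
Next we determine the edges inside a block.

\begin{lemma}\label{lem:inside}
Suppose that a block $B$ contains two adjacent vertices $u$ and $v$. Then
the forms $\omega_w$, $w\in B$, span a one-dimensional vector space over
$\C$. Consequently $B=\{u,v\}$.
\end{lemma}

\begin{proof}
Suppose that the span has dimension at least two. Lemma~\ref{lem:CdF}
gives a map $f\colon X^\circ\to C$, with $\pi_1(X^\circ)=G$, and
holomorphic forms $\eta_w$ on $C$ with $\omega_w=f^*\eta_w$ for $w\in B$.
Two of the $\eta_w$ are linearly independent over $\C$, so $C$ is not
compact of genus one, and Proposition~\ref{prop:surface}(1) applies.

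The commutator $[f_*u,f_*v]\in\pi_1(C)$ has finite order, so it is
trivial. Hence $f_*\langle u,v\rangle$ is cyclic. On the other hand,
$u^*=f^*[\re\eta_u]$ and $v^*=f^*[\re\eta_v]$ by
Lemma~\ref{lem:forms}(1). So the homomorphism
$(u^*,v^*)\colon G\to\R^2$ factors through $f_*$. It maps
$\langle u,v\rangle$ onto $\Z^2$, which is not cyclic. This contradiction
proves the first claim.

The forms $\omega_w$, $w\in B$, are independent over $\R$ and lie in a
complex line. Thus $|B|\leq2$.
\end{proof}

\subsection{The classification and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(iii). By Lemma~\ref{lem:between}, $\Gamma_\ell$ is the
join of the weighted subgraphs induced on the blocks. By
Lemma~\ref{lem:inside}, each of these is discrete or is a single edge.

(iii)$\Rightarrow$(ii). This is Example~\ref{ex:join}.

(ii)$\Rightarrow$(i). A product of varieties is a variety, so it suffices
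to realize each factor. The complement of $r$ points in $\C$ realizes
$\F_r$, and $(\C^*)^2$ realizes $Q_1=\Z^2$. For $Q_m$ with $m\geq2$ we use
the standard diagonal quotient construction, whose idea goes back to Serre
\cite{Ser}.

Take $N$ and $\Sigma$ from Proposition~\ref{prop:surface}(2), and let $A$
be the finite group $Q_m/N$. Let $U$ be the variety of injective maps
$A\to\C^2$. The group $A$ acts freely on $U$ by translation of the
argument. Moreover $U$ is simply connected, since it is the complement of
finitely many linear subspaces of complex codimension two in a vector
space. The diagonal action of $Q_m$ on $\HH\times U$ is properly
discontinuous. It is free, because an element fixing a point of $U$ lies
in $N$, and $N$ acts freely on $\HH$. Hence
\[
(\HH\times U)/Q_m=(\Sigma\times U)/A
\]
has fundamental group $Q_m$. It is a variety, being the quotient of a
variety by a free algebraic action of a finite group.
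\end{proof}

The two lemmas also give the following result of Liu and Xu.

\begin{corollary}[{\cite[Section~3.4]{LX}}]\label{cor:arr}
For a weighted graph $\Gamma_\ell$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $G_{\Gamma_\ell}\cong\pi_1(X)$ for the complement $X$ of a complex
hyperplane arrangement;
\item $G_{\Gamma_\ell}\cong\pi_1(X)$ for a variety $X$ with
$W_1H^1(X,\Q)=0$;
\item $\Gamma_\ell$ is a join of discrete graphs;
\item $G_{\Gamma_\ell}$ is a finite product of groups $\F_r$.
\end{enumerate}
\end{corollary}

\begin{proof}
An arrangement complement has a simply connected smooth compactification,
so (i) implies (ii). Under (ii) we have $H^1(X,\C)=I_1^{1,1}$, so
$[\omega_v]=v^*$ and the $\omega_v$ are independent over $\C$. By
Lemma~\ref{lem:inside} no block contains an edge, and
Lemma~\ref{lem:between} gives (iii). Example~\ref{ex:join} shows that
(iii) implies (iv). Finally, a product of punctured affine lines is an
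arrangement complement, so (iv) implies (i).
\end{proof}

\begin{remark}\label{rem:kahler}
A group is \emph{quasi-K\"ahler} if it is the fundamental group of some
$X=\overline X\setminus\Delta$, with $\overline X$ a connected compact
K\"ahler manifold and $\Delta$ a simple normal crossing divisor. Steps~1
and~2 use algebraicity in three places, and each has a standard analytic
replacement.
\begin{enumerate}[label=(\arabic*)]
\item Theorem~\ref{thm:Deligne} holds for a fixed pair
$(\overline X,\Delta)$, with functoriality for holomorphic maps that
extend to the compactifications. Hence so does Lemma~\ref{lem:forms}.
\item A finite cover $Y\to X$ extends to a finite map from a normal
compact complex space to $\overline X$ \cite{GR}. A projective log
resolution which is an isomorphism over $Y$ is projective over
$\overline X$, hence K\"ahler. This gives the compactification of $Y$
needed in Lemma~\ref{lem:between}.
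\item In Lemma~\ref{lem:CdF}, replace $\C(X)$ by the field of meromorphic
functions on $\overline X$. By the theorem of Thimm and Remmert
\cite{Rem}, two such functions $g,h$ with $dg\wedge dh=0$ are
algebraically dependent. The resulting meromorphic map to $\overline C$ is
holomorphic outside an analytic set of codimension at least two, and $C$
is a connected open subset of $\overline C$.
\end{enumerate}
The proofs of Lemmas~\ref{lem:between} and~\ref{lem:inside} then apply
unchanged. So the conditions of Theorem~\ref{thm:main} are also equivalent
to $G_{\Gamma_\ell}$ being quasi-K\"ahler.
\end{remark}

\end{document}
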